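\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}

\title[Complex Interpolation at the Endpoint Exponents]{Complex Interpolation of Sobolev Spaces at the Endpoint Exponents}
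\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the complex interpolation space between two Sobolev spaces of different integer orders on $\R^n$, $n\geq 2$, is the expected Bessel potential space, allowing the exponents $1$ and $\infty$. This is the case exactly when both exponents are finite and the exponent of the smoother space is larger than one. In particular, for $1<q<\infty$ the space $[L^1,W^{1,q}]_\alpha$ is a fractional Sobolev space associated with the Riesz fractional gradient, whereas $[L^q,W^{1,1}]_\alpha$ is not. The positive result rests on a martingale estimate for geometric means of analytic families. The obstructions are built from singular measures. We also show that $[L^1,W^{1,1}]_\alpha$ is strictly larger than the Hardy--Sobolev space, and that the space of bounded fractional variation is not an interpolation space between $L^1$ and $BV$ for any method.
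\end{abstract}
\maketitle

\section{Introduction}
The Riesz fractional gradient $\nabla^\alpha=\nabla I_{1-\alpha}$ of order $\alpha\in(0,1)$ was proposed by Shieh \& Spector \cite{SS15,SS18} as a basis for fractional variational problems, and it now supports both a Sobolev and a $BV$ theory \cite{CS19,BCCS22,KS22,Sch24}. For $1<p<\infty$, the associated spaces
\[
S^{\alpha,p}(\R^n)=\{u\in L^p(\R^n)\,:\,\nabla^\alpha u\in L^p(\R^n;\C^n)\}
\]
agree with the Bessel potential spaces $H^{\alpha,p}(\R^n)$, and therefore arise from $L^p$ and $W^{1,p}$ by complex interpolation. More generally, for integers $0\leq k_0\leq k_1$, exponents $p_0,p_1\in[1,\infty]$ and $\theta\in(0,1)$, let
\begin{equation}\label{eq:parameters}
s=(1-\theta)k_0+\theta k_1\quad\text{and}\quad\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}.
\end{equation}
A classical result of Calder\'on's theory \cite{Cal64}, see \cite[Theorem~6.4.5]{BL76}, is that
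\begin{equation}\label{eq:identity}
[W^{k_0,p_0}(\R^n),W^{k_1,p_1}(\R^n)]_\theta=H^{s,p}(\R^n)
\end{equation}
whenever $1<p_0,p_1<\infty$.

The proof of \eqref{eq:identity} uses the imaginary powers of $1-\Delta$, which are unbounded on $L^1$ and $L^\infty$. One usually avoids this by passing to Hardy or $BMO$ versions of the endpoint spaces \cite{FJ90,KMM07}, which leaves the question for the Sobolev spaces themselves open. For equal orders it has been answered. Following the work of DeVore \& Scherer \cite{DS79} on the real method, Milman \cite{Mil84} proved \eqref{eq:identity} for $k_0=k_1$ and $1=p_0<p_1<\infty$. Much later, Curc\u{a} \cite{Cur24} settled a question of P.~W.~Jones by showing that \eqref{eq:identity} fails for $k_0=k_1\geq1$, $p_0<p_1=\infty$ and $n\geq2$. His argument compares traces on a hyperplane. It thus needs such traces to exist, and it does not concern the exponent $1$. The related multiplicative inequalities have been classified by Brezis \& Mironescu \cite{BM18}, but they do not decide \eqref{eq:identity}. \medskip

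Our main result settles the case of different orders in all dimensions $n\geq2$.

\begin{theorem}\label{th:main}
Let $n\geq2$, let $0\leq k_0<k_1$ be integers, $p_0,p_1\in[1,\infty]$ and $\theta\in(0,1)$. Define $s$ and $p$ by \eqref{eq:parameters} and assume that $1<p<\infty$. Then, \eqref{eq:identity} holds with equivalent norms if and only if
\[
1\leq p_0<\infty\quad\text{and}\quad 1<p_1<\infty.
\]
\end{theorem}

The exponent $1$ is thus harmless for the space of lower order and is not allowed for the space of higher order. As far as we know, both assertions are new, already for $k_0=0$ and $k_1=1$. For $1<q<\infty$ they then read
\[
[L^1,W^{1,q}]_\alpha=S^{\alpha,p}\quad\text{and}\quad[L^q,W^{1,1}]_\alpha\not\subset S^{\alpha,p},
\]
with the respective values of $p$. The theorem does not include the couple $(L^1,W^{1,1})$, for which $p=1$. Here there are two natural candidates, namely the Hardy--Sobolev space $F^\alpha_{1,2}$ and the space $S^{\alpha,1}$. Neither is correct.

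\begin{theorem}\label{th:one}
Let $n\geq1$ and $\alpha\in(0,1)$.
\begin{itemize}
\item[$(i)$] The space $[L^1,W^{1,1}]_\alpha$ contains $F^\alpha_{1,2}$, but it is not contained in $F^\alpha_{1,\infty}$. Hence, it differs from all the Triebel--Lizorkin spaces $F^\alpha_{1,q}$.
\item[$(ii)$] There is a linear operator that is bounded on $L^1$, $W^{1,1}$ and $BV$, but neither on $S^{\alpha,1}$ nor on $BV^\alpha$. Hence, no interpolation method produces these spaces from $(L^1,W^{1,1})$ or $(L^1,BV)$.
\end{itemize}
\end{theorem}

One of our tools is the technique with which Sch\"onberger \cite{Sch24} treats fractional linear growth functionals, building on \cite{CS19,KS22}. The operators $I_{1-\alpha}$ and $(-\Delta)^{\frac{1-\alpha}{2}}$ turn fractional variations into classical ones and back, and they preserve the singular part. A question at fractional order can therefore be moved to integer order, where the derivative is local and may be a singular measure. Theorem~\ref{th:one}\,$(ii)$ applies this translation once in each direction. The construction for the obstruction at $p_1=1$ resembles a translation of complex order. We take a function $v$ whose highest derivative lives on a Cantor set and form a discrete version of the family $z\mapsto(-\Delta)^{(1-z)(k_1-k_0)/2}v$. At integer order all scales share the same singular measure and cancel by orthogonality, while at the intermediate order they cannot cancel. The obstruction at $\infty$ is dual in nature. It borrows the idea of using traces from \cite{Cur24}, and we claim no novelty where a hyperplane already suffices. Replacing the hyperplane by a Cantor family of hyperplanes of small codimension covers all parameters.

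For the positive result, the difficulty is that square functions are only of weak type on $L^1$. We average an analytic family only over sets on which its $L^1$-boundary values are bounded, in the spirit of the local oscillation estimates of Str\"omberg \cite{Str79}. Discarding the remaining set is affordable because the other endpoint has positive smoothness. The resulting martingale differences need not be square summable in the boundary parameter, but a convexity argument shows that their geometric means are, and for analytic functions this suffices. \medskip

In dimension one the answer is different, since $p_1=\infty$ becomes admissible. Corollary~\ref{cor:line} gives the classification there, except for the pair $(p_0,p_1)=(\infty,1)$, which we leave open; see Remark~\ref{rem:final}\,b). We also do not give an explicit norm for the interpolation spaces in the cases where \eqref{eq:identity} fails.

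The paper is organized as follows. Section~\ref{sec:prelims} collects the results on interpolation and fractional calculus that we use. Section~\ref{sec:positive} identifies the interpolation spaces between $L^1$ and $H^{\sigma,q}$, and Section~\ref{sec:negative} contains the constructions with singular measures. The two theorems are proven in Section~\ref{sec:classification}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Functions are complex-valued, and function spaces are taken over $\R^n$ unless stated otherwise. We write $\norm{\cdot}_r$ for the $L^r$-norm, $r'$ for the dual exponent, $\one_E$ for the indicator function of $E$, and $x=(x_1,x')\in\R\times\R^{n-1}$. The family $(\rho_\epsilon)_\epsilon$ is a standard mollifier. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on the fixed parameters. All our spaces embed continuously into the tempered distributions, so any inclusion between them is bounded by the closed graph theorem.

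For $k\geq0$, let $\Dcal_k$ be the set of dyadic cubes of side length $2^{-k}$, and let $\Dcal=\bigcup_{k\geq0}\Dcal_k$. For $Q\in\Dcal_k$ we set $k(Q)=k$. We denote by $\widehat Q$ the parent of $Q$ if $k\geq1$, and set $\widehat Q=Q$ if $k=0$. The operator $E_k$ averages over the cubes of $\Dcal_k$, and $E_{-1}=0$.

\subsection{Complex Interpolation}
For a Banach couple $(X_0,X_1)$, let $\Fcal$ be the space of bounded continuous maps $\Phi$ from the strip $\{0\leq\operatorname{Re}z\leq1\}$ to $X_0+X_1$ that are analytic in the interior and for which $t\mapsto\Phi(j+it)$ is bounded and continuous in $X_j$ for $j=0,1$. Its norm is $\max_j\sup_t\norm{\Phi(j+it)}_{X_j}$, and $[X_0,X_1]_\theta=\{\Phi(\theta):\Phi\in\Fcal\}$ carries the quotient norm. We need the following facts.
\begin{itemize}
\item[(I1)] One obtains the same space by using only those $\Phi$ that vanish at infinity. Among these, the finite sums $\sum_j\phi_j(z)u_j$ with $u_j\in X_0\cap X_1$ and entire scalar functions $\phi_j$ are dense \cite[Lemma~4.2.3]{BL76}.
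\item[(I2)] One has $[[X_0,X_1]_\eta,X_1]_\theta=[X_0,X_1]_{\eta+\theta(1-\eta)}$, see \cite[Theorem~4.6.1]{BL76} and \cite{Cwi78}.
\item[(I3)] If $X_0\cap X_1$ is dense in $X_0$ and $X_1$ and one of these spaces is reflexive, then $[X_0,X_1]_\theta^*=[X_0^*,X_1^*]_\theta$ \cite[Corollary~4.5.2]{BL76}.
\item[(I4)] Let $0<\eta<\theta<1$, and let $X_0\cap X_1$ be a dense subspace of the Banach spaces $Y$ and $Z$. If $[X_0,Z]_{\eta/\theta}=Y$ and $[Y,X_1]_{(\theta-\eta)/(1-\eta)}=Z$, then $[X_0,X_1]_\eta=Y$ and $[X_0,X_1]_\theta=Z$. This is Wolff's theorem \cite{Wol82}.
\end{itemize}
Let $\omega$ be the probability measure $dt/\cosh(\pi t)$ on $\R$. A bounded continuous scalar function $D$ on the strip that is analytic in the interior satisfies
\begin{equation}\label{eq:poisson}
\abs{D(\tfrac12)}^2\leq\exp\Big(\int\log\abs{D(it)}\,d\omega(t)\Big)\exp\Big(\int\log\abs{D(1+it)}\,d\omega(t)\Big),
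\end{equation}
see \cite[Lemma~4.3.2]{BL76}.

\subsection{Fractional Calculus}
For $\sigma\in\R$ and $1<q<\infty$, the space $H^{\sigma,q}=(1-\Delta)^{-\sigma/2}L^q$ equals the Triebel--Lizorkin space $F^\sigma_{q,2}$, and it equals $W^{\sigma,q}$ if $\sigma$ is a nonnegative integer. Since $F^0_{1,2}$ is the local Hardy space, we have $F^k_{1,2}\subset W^{k,1}$ for integers $k\geq0$; see \cite{Tri92}. Moreover,
\begin{equation}\label{eq:triebel}
[F^{k_0}_{p_0,2},F^{k_1}_{p_1,2}]_\theta=F^s_{p,2}\quad\text{for all real $k_0,k_1$ and $1\leq p_0,p_1<\infty$,}
\end{equation}
with $s$ and $p$ as in \eqref{eq:parameters}; see \cite{FJ90} and \cite[Theorem~9.1]{KMM07}. For $\alpha\in(0,1)$, let
\[
g^\sharp(x)=\sup_{R\ni x}\frac{1}{\abs{R}^{1+\alpha/n}}\int_R\abs{g-g_R}\,dy,
\]
where $R$ runs over the cubes of side length at most $3$ and $g_R$ is the mean of $g$ on $R$. The characterization of Triebel--Lizorkin spaces by oscillations \cite{See89}, \cite[Section~3.5.1]{Tri92} gives
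\begin{equation}\label{eq:sharp}
\norm{g^\sharp}_1\lesssim\norm{g}_{F^\alpha_{1,\infty}}.
\end{equation}

The Riesz potential $I_{1-\alpha}$ is the convolution with a positive multiple of $\abs{x}^{1-\alpha-n}$, and
\[
(-\Delta)^{\frac{1-\alpha}{2}}v(x)=c_{n,\alpha}\int_{\R^n}\frac{v(x)-v(y)}{\abs{x-y}^{n+1-\alpha}}\,dy\quad\text{with $c_{n,\alpha}>0$.}
\]
The space $BV^\alpha$ consists of the functions $u\in L^1$ whose distributional fractional gradient $D^\alpha u$ is a finite measure, and $S^{\alpha,1}$ is the subspace on which this measure is absolutely continuous. The $BV^\alpha$-norm is lower semicontinuous under $L^1$-convergence, and mollification maps $BV^\alpha$ contractively into $S^{\alpha,1}$ \cite[Section~3]{CS19}. The translation mentioned in the introduction is the following result, see \cite[Lemma~3.28]{CS19} and \cite[Proposition~3.2]{Sch24}.

\begin{proposition}\label{prop:translation}
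Let $\alpha\in(0,1)$.
\begin{itemize}
\item[$(i)$] If $u\in BV^\alpha$, then $I_{1-\alpha}u\in BV_{\rm loc}$ and $DI_{1-\alpha}u=D^\alpha u$.
\item[$(ii)$] If $v\in BV$, then $(-\Delta)^{\frac{1-\alpha}{2}}v\in BV^\alpha$ and $D^\alpha(-\Delta)^{\frac{1-\alpha}{2}}v=Dv$.
\end{itemize}
\end{proposition}

\section{Interpolation with $L^1$}\label{sec:positive}
In this section $n\geq1$ is arbitrary. We first treat small smoothness, where Bessel potential spaces can be described by piecewise constant approximations.

\begin{lemma}\label{le:haar}
Let $1<r\leq2$ and $0<\tau<1/2$.
\begin{itemize}
\item[$(i)$] Every $u\in H^{\tau,r}$ satisfies $\norm{(\sum_{k\geq0}4^{k\tau}\abs{u-E_{k-1}u}^2)^{1/2}}_r\lesssim\norm{u}_{H^{\tau,r}}$.
\item[$(ii)$] If $e_k$ is constant on the cubes of $\Dcal_k$ and $S=(\sum_{k\geq0}4^{k\tau}\abs{e_k}^2)^{1/2}\in L^r$, then $u=\sum_ke_k$ belongs to $H^{\tau,r}$ and $\norm{u}_{H^{\tau,r}}\lesssim\norm{S}_r$.
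\end{itemize}
\end{lemma}
\begin{proof}
Let $d_k=E_k-E_{k-1}$. By the Haar characterization \cite[Theorem~2.21]{Tri10}, a function $u\in L^r$ belongs to $H^{\tau,r}$ if and only if $\norm{(\sum_{k\geq0}4^{k\tau}\abs{d_ku}^2)^{1/2}}_r$ is finite, and this quantity is an equivalent norm. For $(i)$, we write $u-E_{k-1}u=\sum_{i\geq0}d_{k+i}u$ and use the triangle inequality in $L^r(\ell^2)$. The $i$th term is bounded by $C2^{-i\tau}\norm{u}_{H^{\tau,r}}$.

In $(ii)$, the series converges absolutely in $L^r$, and $d_ku=\sum_{i\geq0}d_ke_{k+i}$. Since $\abs{d_ke_{k+i}}$ is dominated by the maximal function of $e_{k+i}$, the Fefferman--Stein inequality bounds the $i$th term by $C2^{-i\tau}\norm{S}_r$.
\end{proof}

The next estimate is the core of the positive result.

\begin{proposition}\label{prop:core}
Let $1<q\leq2$, $0<\sigma<1/2$ and $2/p=1+1/q$. Then, $[L^1,H^{\sigma,q}]_{1/2}\subset H^{\sigma/2,p}$.
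\end{proposition}
\begin{proof}
By (I1), it is enough to show that $f=\Phi(\frac12)$ satisfies $\norm{f}_{H^{\sigma/2,p}}\lesssim1$ when $\Phi$ is a finite sum as in (I1) with
\[
\norm{\Phi(it)}_1\leq1\quad\text{and}\quad\norm{\Phi(1+it)}_{H^{\sigma,q}}\leq1\quad\text{for all $t\in\R$.}
\]

\textit{Step 1: Sorting the cubes.} We define on $\R^n$ the functions
\begin{align*}
\delta_k&=\int\abs{\Phi(1+it)-E_{k-1}\Phi(1+it)}\,d\omega(t)\quad\text{for $k\geq0$},\\
N&=\int\abs{\Phi(it)}\,d\omega(t)+\Big(\sum_{k\geq0}4^{k\sigma}\delta_k^2\Big)^{q/2}+e^{-\abs{x}}.
\end{align*}
Minkowski's integral inequality and Lemma~\ref{le:haar}\,$(i)$ give $\norm{N}_1\lesssim1$. Let $A_j=\{N\leq2^j\}$ for $j\in\Z$. For $Q\in\Dcal$, let $j(Q)$ be the smallest integer $j$ such that
\[
\abs{R\cap A_j}\geq\tfrac12\abs{R}\quad\text{for all $R\in\Dcal$ with $R\supset Q$.}
\]
This integer exists because $0<N<\infty$ almost everywhere, and $j(R)\leq j(Q)$ whenever $R\supset Q$. Let $\Qcal_j=\{Q\in\Dcal:j(Q)=j\}$, and let $\Omega_j$ be the union of these cubes. Each $Q\in\Qcal_j$ lies in a cube $R\in\Dcal$ with $\abs{R\setminus A_{j-1}}>\frac12\abs{R}$. The maximal cubes with this property are disjoint, so that $\abs{\Omega_j}\leq2\abs{\{N>2^{j-1}\}}$ and
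\begin{equation}\label{eq:levels}
\sum_{j\in\Z}2^j\abs{\Omega_j}\lesssim\norm{N}_1\lesssim1.
\end{equation}

\textit{Step 2: Decomposition of $f$.} Let $a_Q(z)$ be the mean of $\Phi(z)$ over $Q\cap A_{j(Q)}$. We set $D_Q=a_Q$ for $Q\in\Dcal_0$ and $D_Q=a_Q-a_{\widehat Q}$ for all other cubes, and we define
\[
e_k=\sum_{Q\in\Dcal_k}D_Q(\tfrac12)\one_Q.
\]
On $Q\in\Dcal_k$, the sum $e_0+\dots+e_k$ is the mean of $f$ over a subset of $Q$ of measure at least $\frac12\abs{Q}$. Hence, $f=\sum_ke_k$ at every Lebesgue point of $f$. The sets $A_j$ do not depend on $z$, so $D_Q$ is analytic, and \eqref{eq:poisson} yields
\begin{equation}\label{eq:means}
\abs{D_Q(\tfrac12)}^2\leq G_0(Q)G_1(Q),\quad\text{where}\quad G_\iota(Q)=\exp\Big(\int\log\abs{D_Q(\iota+it)}\,d\omega(t)\Big).
\end{equation}
By Jensen's inequality, $G_\iota(Q)\leq\int\abs{D_Q(\iota+it)}\,d\omega(t)$ for $\iota=0,1$. \smallskip

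\textit{Step 3: The smooth endpoint.} We claim that
\begin{equation}\label{eq:side1}
\sum_{Q\in\Qcal_j}4^{k(Q)\sigma}G_1(Q)^2\abs{Q}\lesssim2^{2j/q}\abs{\Omega_j}.
\end{equation}
Let $Q\in\Qcal_j\cap\Dcal_k$. The function $D_Q$ does not change if we replace $\Phi$ by $\Phi-E_{k-1}\Phi$ in its definition, since $E_{k-1}\Phi$ is constant on $\widehat Q$ and vanishes for $k=0$. The sets over which we average lie in $\widehat Q\cap A_j$ and have measure at least $\frac12\abs{Q}$. Therefore,
\[
G_1(Q)\leq\frac{4}{\abs{Q}}\int_{\widehat Q\cap A_j}\delta_k\,dx,\quad\text{and thus}\quad G_1(Q)^2\abs{Q}\lesssim\int_{\widehat Q\cap A_j}\delta_k^2\,dx.
\]
Every cube has $2^n$ children, and the union $\widehat\Omega_j$ of the cubes $\widehat Q$ with $Q\in\Qcal_j$ has measure at most $2^n\abs{\Omega_j}$. The left-hand side of \eqref{eq:side1} is consequently bounded by a multiple of
\[
\int_{\widehat\Omega_j\cap A_j}\sum_{k\geq0}4^{k\sigma}\delta_k^2\,dx\leq\int_{\widehat\Omega_j\cap A_j}N^{2/q}\,dx\leq2^n2^{2j/q}\abs{\Omega_j}.
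\]

\textit{Step 4: The endpoint $L^1$.} Next, we prove that
\begin{equation}\label{eq:side0}
\sum_{Q\in\Qcal_j}G_0(Q)^2\abs{Q}\lesssim4^j\abs{\Omega_j}.
\end{equation}
The maximal cubes of $\Qcal_j$ partition $\Omega_j$. We fix one of them, say $T$, and bound the sum over $Q\subset T$ by $C4^j\abs{T}$. Since $\int\abs{\Phi(it)}\,d\omega\leq2^j$ on $A_j$, we have $G_0(T)\leq2^{j+1}$, which takes care of $Q=T$.

For $Q\in\Dcal$ with $Q\subset T$ and $\abs{Q\cap A_j}>0$, let $c_Q(t)$ be the mean of $2^{-j}\Phi(it)$ over $Q\cap A_j$. Cubes with $\abs{Q\cap A_j}=0$ are omitted from the sums below. We have
\begin{equation}\label{eq:cbound}
\int\abs{c_Q}\,d\omega\leq1.
\end{equation}
The Hessian of the function $U(c)=\sqrt{1+\abs{c}^2}$ on $\C=\R^2$ is at least $(1+\abs{c})^{-3}$ times the identity. For $Q\subsetneq T$, Taylor's formula therefore gives
\[
U(c_Q)-U(c_{\widehat Q})-\nabla U(c_{\widehat Q})\cdot(c_Q-c_{\widehat Q})\geq\frac12B_Q,\quad\text{where}\quad B_Q=\frac{\abs{c_Q-c_{\widehat Q}}^2}{(1+\abs{c_Q}+\abs{c_{\widehat Q}})^3}.
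\]
We multiply by $\abs{Q\cap A_j}$ and sum over all $Q\subsetneq T$ with $k(Q)\leq k$. The linear terms cancel among the children of each cube, and the terms with $U$ telescope. Hence,
\[
\frac12\sum_{Q\subsetneq T,\ k(Q)\leq k}\abs{Q\cap A_j}B_Q\leq\sum_{Q\subset T,\ k(Q)=k}\abs{Q\cap A_j}(1+\abs{c_Q}).
\]
Integrating in $t$, using \eqref{eq:cbound} and letting $k\to\infty$, we find
\begin{equation}\label{eq:gain}
\sum_{Q\subsetneq T}\abs{Q\cap A_j}\int B_Q\,d\omega\leq4\abs{T}.
\end{equation}
Now let $Q\in\Qcal_j$ with $Q\subsetneq T$. Then $\widehat Q\in\Qcal_j$ by the monotonicity of $j(\cdot)$, so that $D_Q(it)=2^j(c_Q(t)-c_{\widehat Q}(t))$. Geometric means are multiplicative, and hence Jensen's inequality and \eqref{eq:cbound} imply
\[
G_0(Q)^2\leq4^j\Big(\int B_Q\,d\omega\Big)\Big(\int(1+\abs{c_Q}+\abs{c_{\widehat Q}})\,d\omega\Big)^3\leq27\cdot4^j\int B_Q\,d\omega.
\]
Together with $\abs{Q}\leq2\abs{Q\cap A_j}$ and \eqref{eq:gain}, this proves \eqref{eq:side0}. \smallskip

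\textit{Step 5: Conclusion.} We write
\[
S^2=\sum_{k\geq0}2^{k\sigma}\abs{e_k}^2=\sum_{j\in\Z}S_j^2\quad\text{with}\quad S_j^2=\sum_{Q\in\Qcal_j}2^{k(Q)\sigma}\abs{D_Q(\tfrac12)}^2\one_Q.
\]
By \eqref{eq:means}, \eqref{eq:side1}, \eqref{eq:side0} and the Cauchy--Schwarz inequality, $\norm{S_j}_2^2\lesssim2^{j(1+1/q)}\abs{\Omega_j}=2^{2j/p}\abs{\Omega_j}$. Since $p\leq2$ and $S_j$ vanishes outside $\Omega_j$, H\"older's inequality and \eqref{eq:levels} give
\[
\norm{S}_p^p\leq\sum_j\norm{S_j}_p^p\leq\sum_j\abs{\Omega_j}^{1-p/2}\norm{S_j}_2^p\lesssim\sum_j2^j\abs{\Omega_j}\lesssim1.
\]
The claim follows from Lemma~\ref{le:haar}\,$(ii)$ with $r=p$ and $\tau=\sigma/2$.
\end{proof}

Reiteration removes all the restrictions on the parameters.

\begin{theorem}\label{th:positive}
Let $1<q<\infty$, $\sigma>0$, $\theta\in(0,1)$ and $1/p=1-\theta+\theta/q$. Then, $[L^1,H^{\sigma,q}]_\theta=H^{\theta\sigma,p}$.
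\end{theorem}
\begin{proof}
For $t\in(0,1]$, let $Y_t=H^{t\sigma,q_t}$ with $1/q_t=1-t+t/q$. Choose $\eta\in(0,\theta)$ so small that $\eta\sigma<1/2$ and $q_\eta\leq2$. By \eqref{eq:triebel} and Proposition~\ref{prop:core},
\[
Y_{\eta/2}=[F^0_{1,2},Y_\eta]_{1/2}\subset[L^1,Y_\eta]_{1/2}\subset Y_{\eta/2}.
\]
Moreover, $[Y_{\eta/2},Y_1]_{\eta/(2-\eta)}=Y_\eta$ by \eqref{eq:triebel}, and $L^1\cap Y_1$ is a dense subspace of each $Y_t$. Thus, (I4) yields $[L^1,Y_1]_\eta=Y_\eta$. We conclude from (I2) and \eqref{eq:triebel} that $[L^1,Y_1]_\theta=[Y_\eta,Y_1]_{(\theta-\eta)/(1-\eta)}=Y_\theta$.
\end{proof}

\section{Obstructions from Singular Measures}\label{sec:negative}
Throughout this section, $0\leq k_0<k_1$ are integers, $s$ and $p$ are given by \eqref{eq:parameters}, and
\[
X=[W^{k_0,p_0},W^{k_1,p_1}]_\theta.
\]
We fix an integer $m>k_1$ and set $b=2m$. The interval of generation $0$ is $[0,1]$, and an interval $[a,a+b^{-l}]$ of generation $l$ has the $m$ children
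\[
[a+2ib^{-l-1},a+(2i+1)b^{-l-1}],\quad i=0,\dots,m-1.
\]
Let $C_l$ be the union of the intervals of generation $l$, and let $\mu$ be the probability measure on $\bigcap_lC_l$ that gives each of them the mass $m^{-l}$. We also use the pairwise disjoint gaps $\Gamma_l=C_l\setminus C_{l+1}$ and the decreasing neighborhoods $U_l=\{\operatorname{dist}(\cdot,C_l)<b^{-l}\}$. Note that
\[
\abs{C_l}=2^{-l},\quad\abs{\Gamma_l}=2^{-l-1}\quad\text{and}\quad\abs{U_l}\leq3\cdot2^{-l}.
\]
All sums over $l$ run from $1$ to a large integer $K$. Implicit constants may depend on $m$, but not on $K$ or $l$. At each point, the sum $\sum_l2^{l/r}\one_{U_l}$ is comparable to its largest term, so that
\begin{equation}\label{eq:nested}
\Big\|\sum_l2^{l/r}\one_{U_l}\Big\|_{L^r(\R)}\lesssim K^{1/r}\quad\text{for $1\leq r<\infty$.}
\end{equation}
Finally, we fix a real Schwartz function $\phi$ on $\R^{n-1}$ with $\norm{\phi}_2=1$ whose Fourier transform is supported in $B_{1/2}(0)$. If $n=1$, we take $\phi=1$.

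\begin{lemma}\label{le:synthesis}
Let $1<r<\infty$ and $\tau>0$. Suppose that the functions $g_l\in C^\infty(\R^n)$ satisfy $\abs{\partial^\gamma g_l(x)}\leq C_\gamma b^{l\abs{\gamma}}\one_{U_l}(x_1)(1+\abs{x'})^{-n}$ for all multi-indices $\gamma$. Then,
\[
\Big\|\sum_lb^{-l\tau}2^{l/r}g_l\Big\|_{H^{\tau,r}}\lesssim K^{1/r}.
\]
\end{lemma}
\begin{proof}
Take an integer $M>\tau$ and let $\Phi(z)=\sum_lb^{-lMz}2^{l/r}g_l$. By \eqref{eq:nested}, both $\norm{\Phi(it)}_r$ and $\norm{\Phi(1+it)}_{W^{M,r}}$ are bounded by $CK^{1/r}$. It remains to recall that $H^{\tau,r}=[L^r,W^{M,r}]_{\tau/M}$.
\end{proof}

We begin with the case where the smoother space has exponent $1$.

\begin{proposition}\label{prop:one}
Let $n\geq1$ and $p_1=1$.
\begin{itemize}
\item[$(i)$] If $1<p_0<\infty$, then $X\not\subset H^{s,p}$.
\item[$(ii)$] If $p_0=1$, $k_0=0$ and $k_1=1$, then $X\not\subset F^\theta_{1,\infty}$.
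\end{itemize}
\end{proposition}
\begin{proof}
\textit{Step 1: Functions with a singular derivative.} Let $r_l$ be equal to $(-1)^i\binom{k_1}{i}$ on the $i$th child of each interval of generation $l$, where $\binom{k_1}{i}=0$ for $i>k_1$. The restrictions of $\mu$ to the children of such an interval $I$ are equally spaced translates of each other. Since differences of order $k_1$ annihilate polynomials of lower degree,
\begin{equation}\label{eq:moments}
\int_IP\,r_l\,d\mu=0\quad\text{for all polynomials $P$ of degree less than $k_1$.}
\end{equation}
For $l'<l$, the function $r_{l'}$ is constant on $I$. Hence, $\int r_lr_{l'}\,d\mu=c\,\delta_{ll'}$ with a constant $c>0$ independent of $l$. We define
\[
v_l(x_1)=\int_{(-\infty,x_1]}\frac{(x_1-y)^{k_1-1}}{(k_1-1)!}\,r_l(y)\,d\mu(y),
\]
so that $v_l^{(k_1)}=r_l\mu$. By \eqref{eq:moments}, only an interval of generation $l$ that contains $x_1$ can contribute to this integral. As $m^{-l}=2^lb^{-l}$, we obtain
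\begin{equation}\label{eq:vl}
\abs{v_l^{(j)}}\lesssim2^lb^{l(j-k_1)}\one_{C_l}\quad\text{for $0\leq j<k_1$.}
\end{equation}

\textit{Step 2: The analytic family.} Let $1\leq p_0<\infty$, $\lambda=b^{k_1-k_0}2^{-1/p_0'}$ and
\[
\Phi(z)(x)=\sum_l\lambda^{l(1-z)}v_l(x_1)\phi(x').
\]
For $\abs{\gamma}\leq k_0$, the bound \eqref{eq:vl} gives $\abs{\partial^\gamma\Phi(it)}\lesssim\sum_l2^{l/p_0}\one_{C_l}(x_1)(1+\abs{x'})^{-n}$. Thus, $\norm{\Phi(it)}_{W^{k_0,p_0}}\lesssim K^{1/p_0}$ by \eqref{eq:nested}. On the other boundary line, \eqref{eq:vl} shows that all derivatives of $\Phi(1+it)$ of order at most $k_1$, except for $\partial_1^{k_1}$, are bounded in $L^1$ uniformly in $K$. The remaining derivative is the measure
\[
\partial_1^{k_1}\Phi(1+it)=\Big(\sum_l\lambda^{-ilt}r_l\Big)\mu\otimes\phi\,dx',
\]
whose total variation is at most $CK^{1/2}$ by the orthogonality of the $r_l$ in $L^2(\mu)$. Consequently, $\rho_\epsilon*\Phi$ belongs to $\Fcal$, with boundary norms $O(K^{1/p_0})$ and $O(K^{1/2})$. After multiplying it by $a^{z-\theta}$ with a suitable $a>0$ to balance these norms, we find that $f_\epsilon=\rho_\epsilon*\Phi(\theta)$ satisfies
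\begin{equation}\label{eq:small}
\norm{f_\epsilon}_X\lesssim K^{(1-\theta)/p_0+\theta/2}=K^{1/p-\theta/2}\quad\text{for all $\epsilon>0$.}
\end{equation}

\textit{Step 3: The test function.} For each interval $I$ of generation $l$, we choose a smooth function $h_I$ that equals $r_l$ on the children of $I$, is supported within distance $b^{-l-1}/3$ of them, and satisfies $\abs{h_I^{(j)}}\leq C_jb^{lj}$ for all $j$. Let $h_l=\sum_Ih_I$ and
\[
h(x)=\sum_l\lambda^{-l(1-\theta)}h_l(x_1)\phi(x').
\]
Since $h_l=r_l$ holds $\mu$-almost everywhere, orthogonality gives
\begin{equation}\label{eq:large}
\lim_{\epsilon\to0}\inner{\partial_1^{k_1}f_\epsilon,h}=cK.
\end{equation}

In case $(i)$, we have $\lambda^{1-\theta}=b^{k_1-s}2^{-1/p'}$, so Lemma~\ref{le:synthesis} yields $\norm{h}_{H^{k_1-s,p'}}\lesssim K^{1/p'}$. If $X\subset H^{s,p}$, then \eqref{eq:small} implies
\[
\abs{\inner{\partial_1^{k_1}f_\epsilon,h}}\lesssim\norm{f_\epsilon}_{H^{s,p}}\norm{h}_{H^{k_1-s,p'}}\lesssim K^{1-\theta/2},
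\]
which contradicts \eqref{eq:large} for large $K$.

In case $(ii)$, we have $\lambda=b$ and $p=1$. For an interval $I$ of generation $l$, let $3I$ be its concentric triple, and tile $3I\times\R^{n-1}$ by cubes $R$ of side length $3b^{-l}$. One sixth of each $R$ lies in $(I\cap\Gamma_l)\times\R^{n-1}$. Since $h_I'$ has integral zero over $3I$, we obtain for $g\in F^\theta_{1,\infty}$, with $\alpha=\theta$ in the definition of $g^\sharp$, that
\[
\Big|\int_{\R^n}g\,h_I'(x_1)\phi(x')\,dx\Big|\lesssim b^l\sum_R\int_R\abs{g-g_R}\,dx\lesssim b^{l(1-\theta)}\int_{(I\cap\Gamma_l)\times\R^{n-1}}g^\sharp\,dx.
\]
The gaps are disjoint, so summing over $I$ and $l$ and using \eqref{eq:sharp} gives $\abs{\inner{\partial_1g,h}}\lesssim\norm{g}_{F^\theta_{1,\infty}}$. If $X\subset F^\theta_{1,\infty}$, then the choice $g=f_\epsilon$ and \eqref{eq:small} again contradict \eqref{eq:large}.
\end{proof}

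When one exponent is infinite, we put the singular measure into the test functionals, and the orthogonality comes from oscillations in a second variable.

\begin{proposition}\label{prop:infty}
Let $n\geq2$, let exactly one of $p_0,p_1$ be infinite, and let the other lie in $[1,\infty)$. Then, $H^{s,p}\not\subset X$.
\end{proposition}
\begin{proof}
\textit{Step 1: The functionals.} Let $\chi_l(x')=e^{ib^lx_2}\phi(x')$. These functions have disjoint Fourier supports and are thus orthonormal. For $k\geq0$, define $\chi_{l,k}$ by $\widehat{\chi_{l,k}}=(ib^{-l}\xi_2)^{-k}\widehat{\chi_l}$, so that $\partial_2^k\chi_{l,k}=b^{lk}\chi_l$. For fixed $k$, the functions $e^{-ib^lx_2}\chi_{l,k}$ form a bounded set in the Schwartz space. Multiplication by a polynomial does not enlarge Fourier supports, and hence
\begin{equation}\label{eq:orthogonal}
\Big\|\sum_la_l\chi_{l,k}\Big\|_1\lesssim\Big\|\sum_la_l(1+\abs{x'}^2)^n\chi_{l,k}\Big\|_2\lesssim K^{1/2}\quad\text{whenever $\abs{a_l}\leq1$.}
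\end{equation}
For a finite measure $\nu$ on $\R$ and a bounded smooth function $u$ with bounded derivatives, we set
\[
\Lambda_l(u;\nu)=\int_\R\int_{\R^{n-1}}u(x_1,x')\chi_l(x')\,dx'\,d\nu(x_1).
\]
Besides $\mu$, we use the probability measures $\nu_j=2^{j+1}\one_{\Gamma_j}\,dx_1$, which give each interval of generation $j$ the same mass as $\mu$. The primitive $P_j(x_1)=(\mu-\nu_j)((-\infty,x_1])$ therefore satisfies $\abs{P_j}\leq m^{-j}\one_{C_j}$. \smallskip

\textit{Step 2: Endpoint estimates.} Let $w_l(k,r)=b^{lk}2^{-l/r}$, let $L\geq0$ be an integer and let $\abs{a_l}\leq1$. We claim that, with constants independent of $L$,
\begin{align}
\Big|\sum_la_lw_l(k,\infty)\Lambda_l(u;\mu)\Big|&\lesssim K^{1/2}\norm{u}_{W^{k,\infty}}&&\text{for $k\geq0$},\label{eq:e1}\\
\Big|\sum_la_lw_l(k,r)\Lambda_l(u;\nu_{l+L})\Big|&\lesssim2^LK^{1/r'}\norm{u}_{W^{k,r}}&&\text{for $k\geq0$, $1\leq r<\infty$},\label{eq:e2}\\
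\sum_lw_l(k,r)\abs{\Lambda_l(u;\mu-\nu_{l+L})}&\lesssim Km^{-L}\norm{u}_{W^{k,r}}&&\text{for $k\geq1$, $1\leq r\leq\infty$}.\label{eq:e3}
\end{align}
Integrating by parts $k$ times in $x_2$, we obtain \eqref{eq:e1} from \eqref{eq:orthogonal}. In the same way, the $l$th term in \eqref{eq:e2} is bounded by a multiple of
\[
2^{-l/r}2^{l+L}\abs{\Gamma_{l+L}}^{1/r'}\norm{\partial_2^ku}_{L^r(\Gamma_{l+L}\times\R^{n-1})}\leq2^L\norm{\partial_2^ku}_{L^r(\Gamma_{l+L}\times\R^{n-1})}.
\]
The gaps are disjoint, so \eqref{eq:e2} follows from H\"older's inequality. For \eqref{eq:e3}, we integrate by parts once in $x_1$ and $k-1$ times in $x_2$. This bounds the $l$th term by a multiple of
\[
b^l2^{-l/r}\norm{P_{l+L}}_{L^{r'}(\R)}\norm{\partial_1\partial_2^{k-1}u}_r\leq b^l2^{-l}m^{-l-L}\norm{u}_{W^{k,r}}=m^{-L}\norm{u}_{W^{k,r}}.
\]

\textit{Step 3: Interpolation.} We choose $L=\lceil\log K/\log m\rceil$, so that $Km^{-L}\leq1$ and $2^L\leq2K^\kappa$ with $\kappa=\log2/\log m$. If $p_0=\infty$, we set $\sigma_l=\mu$, $\vartheta=1-\theta$ and $r=p_1$. If $p_1=\infty$, we set $\sigma_l=\nu_{l+L}$, $\vartheta=\theta$ and $r=p_0$. Let $f$ be a Schwartz function and let $\Phi\in\Fcal$ satisfy $\Phi(\theta)=f$. The function
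\[
z\mapsto\sum_lw_l(k_0,p_0)^{1-z}w_l(k_1,p_1)^z\Lambda_l(\rho_\epsilon*\Phi(z);\sigma_l)
\]
is bounded and continuous on the strip and analytic in its interior. It is bounded by $CK^{1/2}\norm{\Phi}_\Fcal$ on the boundary line with the infinite exponent, and by $CK^{1/r'+\kappa}\norm{\Phi}_\Fcal$ on the other line. Indeed, on $\operatorname{Re}z=0$ this is \eqref{eq:e1} or \eqref{eq:e2}. On $\operatorname{Re}z=1$ we first exchange $\mu$ and $\nu_{l+L}$ by means of \eqref{eq:e3}, which applies since $k_1\geq1$. As $(1-\vartheta)/r'=1/p'-\vartheta$, the three lines theorem and the limit $\epsilon\to0$ give
\begin{equation}\label{eq:trace}
\Big|\sum_lb^{ls}2^{-l/p}\Lambda_l(f;\sigma_l)\Big|\lesssim K^{1/p'-\vartheta/2+\kappa}\norm{f}_X.
\end{equation}

\textit{Step 4: Conclusion.} Take $\eta_l\in C_c^\infty(U_l)$ with $\eta_l=1$ on $C_l$ and $\abs{\eta_l^{(j)}}\leq C_jb^{lj}$ for all $j$, and let
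\[
f(x)=\sum_lb^{-ls}2^{l/p}\eta_l(x_1)\overline{\chi_l(x')}.
\]
The $\chi_l$ are orthonormal and $\sigma_l$ is a probability measure on $C_l$, so the left-hand side of \eqref{eq:trace} equals $K$. On the other hand, $\norm{f}_{H^{s,p}}\lesssim K^{1/p}$ by Lemma~\ref{le:synthesis}. The inclusion $H^{s,p}\subset X$ would thus imply $K\lesssim K^{1-\vartheta/2+\kappa}$ for all $K$. This is false if $m$ was fixed so large that $\kappa<\vartheta/2$.
\end{proof}

\section{Classification}\label{sec:classification}
We can now combine the previous two sections.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $X$ denote the left-hand side of \eqref{eq:identity}. \smallskip

\textit{Step 1: Sufficiency.} Let $1<p_1<\infty$. The case $1<p_0<\infty$ is classical, so let $p_0=1$. Since $F^{k_0}_{1,2}\subset W^{k_0,1}$, we have $H^{s,p}\subset X$ by \eqref{eq:triebel}. Conversely, for $\abs{\gamma}\leq k_0$ the derivative $\partial^\gamma$ maps $W^{k_0,1}$ to $L^1$ and $W^{k_1,p_1}$ to $H^{k_1-k_0,p_1}$. By Theorem~\ref{th:positive}, it maps $X$ to $H^{s-k_0,p}$. A function whose derivatives up to order $k_0$ lie in $H^{s-k_0,p}$ belongs to $H^{s,p}$, and hence $X\subset H^{s,p}$. \smallskip

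\textit{Step 2: Necessity.} As $1<p<\infty$, the exponents are neither both $1$ nor both $\infty$. If one of them is infinite, then \eqref{eq:identity} fails by Proposition~\ref{prop:infty}. The only other case is $p_1=1$ and $1<p_0<\infty$, where it fails by Proposition~\ref{prop:one}\,$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Part $(i)$ follows from \eqref{eq:triebel}, the inclusions $F^k_{1,2}\subset W^{k,1}$ and $F^\alpha_{1,q}\subset F^\alpha_{1,\infty}$, and Proposition~\ref{prop:one}\,$(ii)$.

For $(ii)$, we use the even reflection $Tu(x)=u(\abs{x_1},x')$, which is bounded on $L^1$, $W^{1,1}$ and $BV$. Let $u=(-\Delta)^{\frac{1-\alpha}{2}}\one_{(0,1)^n}$; for $n=1$ this function appears in \cite{CS19}. Proposition~\ref{prop:translation}\,$(ii)$ shows that $u\in BV^\alpha$. For $x\in(0,1)^n$, we have
\[
u(x)\geq c_{n,\alpha}\int_{\{y_1<0\}}\frac{dy}{\abs{x-y}^{n+1-\alpha}}=c\,x_1^{\alpha-1}
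\]
with $c>0$. Thus, $Tu(y)\geq c\abs{y_1}^{\alpha-1}$ on $(-1,1)\times(0,1)^{n-1}$. Now let $x\in(-\frac14,\frac14)\times(\frac14,\frac34)^{n-1}$. The part of $Tu\in L^1$ outside $B_{1/4}(x)$ contributes a bounded amount to $I_{1-\alpha}Tu(x)$. Inside this ball $Tu$ is positive, and $\abs{y_1}\leq2\abs{x-y}$ whenever $\abs{x-y}>\abs{x_1}$. Hence, with positive constants $c'$ and $c''$,
\[
I_{1-\alpha}Tu(x)\geq c'\int_{\{\abs{x_1}<\abs{x-y}<1/4\}}\frac{dy}{\abs{x-y}^n}-C=c''\log\frac{1}{4\abs{x_1}}-C.
\]
A function in $BV_{\rm loc}$ is locally essentially bounded on almost every line parallel to the $x_1$-axis. Therefore, $I_{1-\alpha}Tu\notin BV_{\rm loc}$, and Proposition~\ref{prop:translation}\,$(i)$ gives $Tu\notin BV^\alpha$.

Finally, the functions $\rho_\epsilon*u$ are bounded in $S^{\alpha,1}$, and $T(\rho_\epsilon*u)\to Tu$ in $L^1$. If $T$ were bounded on $S^{\alpha,1}$, then lower semicontinuity would give $Tu\in BV^\alpha$, a contradiction.
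\end{proof}

On the real line, all Sobolev spaces with the same exponent are isomorphic through one differential operator. This lets us treat the exponent $\infty$ by duality.

\begin{corollary}\label{cor:line}
Let $n=1$, let the other parameters be as in Theorem~\ref{th:main}, and assume that $(p_0,p_1)\neq(\infty,1)$. Then, \eqref{eq:identity} holds if and only if $p_0<\infty$ and $p_1>1$.
\end{corollary}
\begin{proof}
For finite exponents, the proof of Theorem~\ref{th:main} applies without change. The operator $J=1+\partial$ is an isomorphism from $W^{k+1,r}$ onto $W^{k,r}$ for $1\leq r\leq\infty$, since its inverse is the convolution with $e^{-x}\one_{(0,\infty)}$. It also maps $H^{\tau+1,r}$ isomorphically onto $H^{\tau,r}$ for $\tau\in\R$ and $1<r<\infty$.

Let $p_1=\infty$. By Theorem~\ref{th:positive} and (I3),
\[
[H^{-\sigma,r},L^\infty]_\theta=H^{-(1-\theta)\sigma,\,r/(1-\theta)}\quad\text{for $\sigma>0$ and $1<r<\infty$.}
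\]
Applying $J^{-k_1}$, we see that $[H^{\tau,r},W^{k_1,\infty}]_\theta$ is the expected Bessel potential space for every real $\tau<k_1$. This covers $1<p_0<\infty$. Similarly, Theorem~\ref{th:positive} and $J^{-k_0}$ identify $[W^{k_0,1},H^{\tau,r}]_\theta$ for every real $\tau>k_0$. These two facts and (I4) cover $p_0=1$.

Now let $p_0=\infty$ and $1<p_1<\infty$, and set $d=k_1-k_0$. If \eqref{eq:identity} holds, then applying $J^{k_0}$ gives $[L^\infty,H^{d,p_1}]_\theta=H^{\theta d,p}$. By (I3), this implies $[L^1,H^{-d,p_1'}]_\theta\subset H^{-\theta d,p'}$. Applying $J^{-d}$, we arrive at $[L^{p_1'},W^{d,1}]_{1-\theta}\subset H^{(1-\theta)d,p'}$, which contradicts Proposition~\ref{prop:one}\,$(i)$.
\end{proof}

\begin{remark}\label{rem:final}
a) For $n\geq2$ and $p<\infty$, Theorems~\ref{th:main} and~\ref{th:one} together show that
\[
[L^{p_0},W^{1,p_1}]_\alpha=S^{\alpha,p}\quad\text{if and only if}\quad1\leq p_0<\infty\ \text{and}\ 1<p_1<\infty.
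\]
Since $S^{\alpha,1}$ and $BV^\alpha$ are not interpolation spaces for the classical couples, bounds on these spaces do not follow from bounds on $L^1$ and $BV$ alone. \smallskip

b) The pair omitted from Corollary~\ref{cor:line} does not obey the same rule. If a Banach space $Y$ embeds continuously and densely into a Hilbert space $H$, and $H$ is embedded into the antidual $\overline{Y}^*$ through its inner product, then $[\overline{Y}^*,Y]_{1/2}=H$, see \cite{Wat00}. For $Y=W^{2,1}(\R)$ and $H=W^{1,2}(\R)$, the antidual is $L^\infty(\R)$, because $1-\partial^2$ maps $Y$ isomorphically onto $L^1(\R)$. Thus,
\[
[L^\infty(\R),W^{2,1}(\R)]_{1/2}=W^{1,2}(\R),
\]
whereas the same identity is false in every dimension $n\geq2$ by Theorem~\ref{th:main}. We do not know, for instance, whether $[L^\infty(\R),W^{3,1}(\R)]_{1/2}=H^{3/2,2}(\R)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BL76} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces. An Introduction}. Springer, 1976.
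\bibitem{BM18} H.~Brezis and P.~Mironescu. Gagliardo--Nirenberg inequalities and non-inequalities: the full story. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 35:1355--1376, 2018.
\bibitem{BCCS22} E.~Bru\`e, M.~Calzi, G.~E. Comi, and G.~Stefani. A distributional approach to fractional Sobolev spaces and fractional variation: asymptotics II. \emph{C. R. Math. Acad. Sci. Paris}, 360:589--626, 2022.
\bibitem{Cal64} A.-P. Calder\'on. Intermediate spaces and interpolation, the complex method. \emph{Studia Math.}, 24:113--190, 1964.
\bibitem{CS19} G.~E. Comi and G.~Stefani. A distributional approach to fractional Sobolev spaces and fractional variation: existence of blow-up. \emph{J. Funct. Anal.}, 277:3373--3435, 2019.
\bibitem{Cur24} E.~Curc\u{a}. On the interpolation of the spaces $W^{l,1}(\R^d)$ and $W^{r,\infty}(\R^d)$. \emph{Rev. Mat. Iberoam.}, 40, 2024.
\bibitem{Cwi78} M.~Cwikel. Complex interpolation spaces, a discrete definition and reiteration. \emph{Indiana Univ. Math. J.}, 27:1005--1009, 1978.
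\bibitem{DS79} R.~DeVore and K.~Scherer. Interpolation of linear operators on Sobolev spaces. \emph{Ann. of Math.}, 109:583--599, 1979.
\bibitem{FJ90} M.~Frazier and B.~Jawerth. A discrete transform and decompositions of distribution spaces. \emph{J. Funct. Anal.}, 93:34--170, 1990.
\bibitem{KMM07} N.~Kalton, S.~Mayboroda, and M.~Mitrea. Interpolation of Hardy--Sobolev--Besov--Triebel--Lizorkin spaces and applications to problems in partial differential equations. \emph{Contemp. Math.}, 445:121--177, 2007.
\bibitem{KS22} C.~Kreisbeck and H.~Sch\"onberger. Quasiconvexity in the fractional calculus of variations: characterization of lower semicontinuity and relaxation. \emph{Nonlinear Anal.}, 215:112625, 2022.
\bibitem{Mil84} M.~Milman. Complex interpolation and geometry of Banach spaces. \emph{Ann. Mat. Pura Appl.}, 136:317--328, 1984.
\bibitem{Sch24} H.~Sch\"onberger. Extending linear growth functionals to functions of bounded fractional variation. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 154, 2024.
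\bibitem{See89} A.~Seeger. A note on Triebel--Lizorkin spaces. \emph{Banach Center Publ.}, 22:391--400, 1989.
\bibitem{SS15} T.-T. Shieh and D.~E. Spector. On a new class of fractional partial differential equations. \emph{Adv. Calc. Var.}, 8:321--336, 2015.
\bibitem{SS18} T.-T. Shieh and D.~E. Spector. On a new class of fractional partial differential equations II. \emph{Adv. Calc. Var.}, 11:289--307, 2018.
\bibitem{Str79} J.-O. Str\"omberg. Bounded mean oscillation with Orlicz norms and duality of Hardy spaces. \emph{Indiana Univ. Math. J.}, 28:511--544, 1979.
\bibitem{Tri92} H.~Triebel. \emph{Theory of Function Spaces II}. Birkh\"auser, 1992.
\bibitem{Tri10} H.~Triebel. \emph{Bases in Function Spaces, Sampling, Discrepancy, Numerical Integration}. European Mathematical Society, 2010.
\bibitem{Wat00} F.~Watbled. Complex interpolation of a Banach space with its dual. \emph{Math. Scand.}, 87:200--210, 2000.
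\bibitem{Wol82} T.~H. Wolff. A note on interpolation spaces. In \emph{Harmonic Analysis (Minneapolis, 1981)}, Lecture Notes in Math. 908, pages 199--204. Springer, 1982.
\end{thebibliography}
\end{document}
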